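\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\cent}[2]{\mathrm{H}(#1 \,|\, #2)}
\newcommand{\cmi}[3]{\mathrm{I}(#1 ; #2 \,|\, #3)}
\newcommand{\relent}[2]{\mathrm{S}(#1 \,\|\, #2)}
\newcommand{\Rpub}[1]{\mathrm{R}^{(t),\mathrm{pub}}_{#1}}
\newcommand{\Ddist}[2]{\mathrm{D}^{(t),#1}_{#2}}

\title{\textbf{A short proof of the direct product theorem for
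bounded-round public-coin communication complexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A direct product theorem says that $k$ instances of a problem are solved
only with exponentially small probability when the available resource is
much less than $k$ times what one instance needs. Jain, Pereszl\'enyi and
Yao proved such a theorem for every relation $f$ in the two-party
public-coin model with $t$ messages. We give a short proof of their
theorem, which also improves its parameters. Writing $\Rpub{\ve}$ for the
communication complexity with worst case error $\ve$ in this model, we show
\[
  \Rpub{1-2^{-\ve k/4}}(f^k) \;\geq\; \frac{\ve k}{8t}
  \left(\Rpub{\ve}(f)-\frac{7t^2}{\ve}\right).
\]

The proof conditions only once, on success in all the coordinates. It
combines a telescoping entropy calculation, in the manner of Tyagi and
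Watanabe, with a finite form of the Poisson matching lemma of Li and
Anantharam. Both are proved here. We assume only Yao's principle and
textbook properties of entropy.
\end{abstract}

\section{Introduction}

The obvious way to solve $k$ instances of a problem is to treat them one at
a time. This multiplies the cost by $k$ and raises the success probability
to the $k$-th power. A \emph{strong direct product} theorem asserts that
nothing much better is possible: with a small fraction of this cost, the
probability of getting all the answers right is $2^{-\Omega(k)}$.

We consider this question in Yao's model of two-party
communication~\cite{Yao79,KN96}. Alice holds $x\in\X$, Bob holds $y\in\Y$,
and they have to find a $z\in\Z$ such that $(x,y,z)$ lies in a given
relation $f$. Let $\Rpub{\ve}(f)$ be the number of bits they need if they
share random coins, exchange $t$ messages, and may err with probability
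$\ve$ on each input. For a bounded number of messages, the weaker
\emph{direct sum} theorems were shown by Jain, Radhakrishnan and
Sen~\cite{JRS03} and by Braverman and Rao~\cite{BR11}. Jain~\cite{Jai11}
proved a strong direct product theorem for $t=1$. Jain, Pereszl\'enyi and
Yao~\cite{JPY12} then showed that, for a constant $\kappa$ and for all $f$,
$\ve$, $k$ and $t$,
\begin{equation}\label{eqn:jpy}
  \Rpub{1-(1-\ve/2)^{\Omega(k\ve^2/t^2)}}(f^k)
  = \Omega\left(\frac{\ve k}{t}
    \left(\Rpub{\ve}(f)-\frac{\kappa t^2}{\ve^2}\right)\right).
\end{equation}

Several related theorems have appeared since. Braverman, Rao, Weinstein and
Yehudayoff obtained success probability $2^{-\Omega(k)}$ and removed the
factor $1/t$, assuming that $f$ is hard even with $7t$
rounds~\cite{BRWY13a}. They also proved a theorem for an unbounded number
of rounds~\cite{BRWY13b}. Yu~\cite{Yu22} and Iyer and Rao~\cite{IR24}
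proved bounded-round XOR lemmas, which yield direct product theorems for
Boolean functions. Tyagi and Watanabe~\cite{TW20}, for functions and a
fixed number of rounds, and Suruga~\cite{Sur26}, for relations and any
number of rounds, proved \emph{strong converses}, in which the
communication threshold is an exact information rate. There the speed of
decay depends on the problem; in~\cite{Sur26} it involves the sizes of the
input and output sets.

The purpose of this paper is to give a simple proof of
Eq.~\eqref{eqn:jpy} in its full generality. The simple proof gives a
somewhat stronger statement.

\begin{theorem}\label{thm:main}
For every complete relation $f\subseteq\X\times\Y\times\Z$ on finite sets,
every $\ve\in(0,1)$ and all integers $k,t\geq1$,
\[
  \Rpub{1-2^{-\ve k/4}}(f^k) \;\geq\; \frac{\ve k}{8t}
  \left(\Rpub{\ve}(f)-\frac{7t^2}{\ve}\right).
\]
\end{theorem}

This implies Eq.~\eqref{eqn:jpy} with $\kappa=7$, because
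$7t^2/\ve\leq7t^2/\ve^2$ and
\[
  (1-\ve/2)^{k\ve^2/(4t^2)}\geq(1-\ve/2)^{k/4}\geq2^{-\ve k/4}.
\]
The consequences drawn in~\cite{JPY12}, such as the strong direct product
theorem for pointer chasing, follow as before. The bound on the success
probability no longer depends on $t$.

\subsection*{Our techniques}

Take a deterministic protocol for $f^k$ that uses $C$ bits and succeeds
with probability $2^{-\Delta}$ on inputs drawn from $\mu^k$. Condition the
inputs $XY$ on the event that all $k$ answers are right. To solve a single
instance, Alice and Bob regard it as the $j$-th coordinate and try to
sample $X_{<j}Y_{>j}$, the messages and the output from the conditioned
distribution. The variables $X_{<j}Y_{>j}$ are treated as a part of the
first message. After that message Alice knows $X_{\leq j}Y_{>j}$ and Bob
knows $X_{<j}Y_{\geq j}$. Thus Bob's view for coordinate $j$ is Alice's
view for coordinate $j-1$, and the relevant entropies telescope. For an
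average $j$, the conditioned distribution is then within relative entropy
$\Delta/k$ of that of a true protocol, and its information cost is at most
$2(C+\Delta)/k$. Finally, a race between public exponential random
variables replaces each message by a short one.

The proof in~\cite{JPY12} follows the pattern of the parallel repetition
theorem~\cite{Raz98,Hol07}. It selects hard coordinates one after another,
and splits $\mu$ into product distributions to obtain conditional
independence. It imports correlated sampling~\cite{Hol07} and the
compression protocol of~\cite{BR11}, extends both to approximate Markov
chains, and tracks the $\ell_1$ error by induction on the messages. None of
these steps is needed here. We do not even use the rectangle property of
protocols.

Most of the ingredients have appeared elsewhere. Conditioning once on
overall success, followed by a superadditivity inequality and the
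telescoping identity of~\cite{CK11}, is the method of Tyagi and
Watanabe~\cite{TW20}. Lemma~\ref{lem:split} and Claim~\ref{claim:sums} are
versions of their calculation. Attaching $X_{<j}Y_{>j}$ to the first
message is customary in interactive source coding~\cite{MI08}. Conditioned
distributions are compared with true protocols
in~\cite{JPY12,BRWY13a,BRWY13b}. The closest recent work is~\cite{Sur26},
which obtains the same bound $\Delta/k$ on the relative entropy after
conditioning on a selected set of coordinates. Lemma~\ref{lem:message} is a
finite form of the scheme of Li and Anantharam~\cite{LA21} for coding with
side information.

What we add is Lemma~\ref{lem:simulation}, which joins these pieces. It
bounds the failure probability of the whole simulation pointwise by one
function with values in $[0,1]$. The mean of this function is computed
under the conditioned distribution, and the measure is changed once. We
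therefore never have to bound the information cost of the true protocol.
That step is handled in~\cite{Sur26} by Pinsker's inequality and the
continuity of entropy, which bring in the sizes of the input sets.

\subsubsection*{Organization}
Section~\ref{sec:prelim} fixes the notation and collects the standard facts
that we use. Section~\ref{sec:proof} proves three lemmas and derives
Theorem~\ref{thm:main} from them.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Information theory}

Logarithms are to base $2$, and $[n]\defeq\{1,\ldots,n\}$. All random
variables other than public coins take finitely many values. Juxtaposition
denotes a tuple, and a random variable also stands for its distribution.
For a sequence $N=N_1\cdots N_r$ we put $N_{<s}\defeq N_1\cdots N_{s-1}$,
and define $N_{\leq s}$, $N_{>s}$ and $N_{\geq s}$ likewise. If $q$ is the
distribution of $ABN$, then $q(n|a)$ means $\Pr[N=n\,|\,A=a]$, and $\E_q$
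denotes the average over the support of $q$. Conditional entropy,
conditional mutual information and relative entropy are given by
\begin{gather*}
  \cent{N}{A}\defeq\E_q\log\frac{1}{q(n|a)},\qquad
  \cmi{B}{N}{A}\defeq\E_q\log\frac{q(n|a,b)}{q(n|a)}
  =\cent{B}{A}-\cent{B}{AN},\\
  \relent{q}{\pi}\defeq\E_q\log\frac{q}{\pi}.
\end{gather*}

\begin{fact}[see \cite{CT91}]\label{fact:basic}
Relative entropy and conditional mutual information are non-negative. In
particular, conditioning does not increase entropy. If $N$ takes at most
$2^C$ values, then $\cmi{B}{N}{A}\leq\cent{N}{A}\leq C$. The chain rules
state that
\[
  \cent{N}{A}=\sum_s\cent{N_s}{AN_{<s}}
  \quad\text{and}\quad
  \cmi{B}{N}{A}=\sum_s\cmi{B}{N_s}{AN_{<s}}.
\]
\end{fact}

The next fact is a consequence of the Gibbs variational principle. We
include its short proof.

\begin{fact}\label{fact:change}
If $q$ and $\pi$ are distributions on a finite set and $\varphi$ maps this
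set to $[0,1]$, then
\[ \E_\pi\varphi\leq2\,\relent{q}{\pi}+2\,\E_q\varphi. \]
\end{fact}
\begin{proof}
We have $1-u/2\geq2^{-u}$ for $u\in[0,1]$, and $2^{-u}\geq1-u$ for
$u\geq0$. Hence, by Jensen's inequality,
\[
  1-\tfrac12\E_\pi\varphi
  \;\geq\;\E_\pi2^{-\varphi}
  \;\geq\;\E_q\Big[\frac{\pi}{q}\,2^{-\varphi}\Big]
  \;\geq\;2^{-\relent{q}{\pi}-\E_q\varphi}
  \;\geq\;1-\relent{q}{\pi}-\E_q\varphi. \qedhere
\]
\end{proof}

\subsection*{Communication complexity}

We use the model of~\cite{JPY12}. Relations are \emph{complete}, meaning
that every input has a valid output. An output for $f^k$ is valid if it is
valid for $f$ in each of the $k$ coordinates. In a $t$-message protocol
Alice sends the odd messages and Bob the even ones, and the receiver of the
last message produces the output. The communication is the worst case total
length of the messages; the output is not counted. As usual, messages are
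self-delimiting, so a deterministic protocol with communication $C$ has at
most $2^C$ transcripts. For a distribution $\mu$ on $\X\times\Y$, let
$\Ddist{\mu}{\ve}(f)$ be the least communication of a deterministic
$t$-message protocol that errs with probability at most $\ve$ under $\mu$.
Allowing public coins does not change this quantity, since they can be
fixed.

\begin{lemma}[Yao's principle, see {\cite[Theorem 3.20]{KN96}}]
\label{lem:yao}
$\Rpub{\ve}(f)=\max_\mu\Ddist{\mu}{\ve}(f)$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first lemma lets one player convey a sample from a distribution
$\alpha$ to another player, who knows only an estimate $\beta$ of it.

\begin{lemma}\label{lem:message}
Let $\M$ be a finite set and $\ell\geq1$ an integer. There is a public-coin
protocol with one message of $\ell$ bits and the following property.
Suppose that the sender holds a distribution $\alpha$ on $\M$ and the
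receiver holds a distribution $\beta$ on $\M$. Then for every $m$ with
$\alpha(m),\beta(m)>0$, both players output $m$ with probability at least
\[
  \alpha(m)\left(1-\frac1\ell\log\Big(1+\frac{\alpha(m)}{\beta(m)}\Big)\right).
\]
\end{lemma}
\begin{proof}
Let $L\defeq2^\ell$. The public coins are independent exponential random
variables $E_{m,h}$ of mean $1$, for $m\in\M$ and $h\in[L]$. The sender
chooses the pair $(m,h)$ that minimizes $E_{m,h}/\alpha(m)$, outputs $m$
and sends $h$. The receiver outputs the $m'$ that minimizes
$E_{m',h}/\beta(m')$. (Division by zero gives $\infty$, and ties for the
minimum have probability zero.)

Fix $(m,h)$ and put $u\defeq\alpha(m)/\beta(m)$. Given $E_{m,h}=\tau$, the
sender chooses $(m,h)$ and the receiver outputs $m$ provided that
\[
  E_{m',h'}>\tau\,\frac{\alpha(m')}{\alpha(m)}\ \text{ for all }(m',h')\neq(m,h),
  \qquad
  E_{m',h}>\tau\,\frac{\beta(m')}{\beta(m)}\ \text{ for all }m'\neq m.
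\]
These thresholds add up to at most $\tau\,(L/\alpha(m)-1+1/\beta(m))$. An
exponential variable exceeds a threshold $v\geq0$ with probability
$e^{-v}$, and it exceeds two thresholds $v,v'\geq0$ with probability at
least $e^{-v-v'}$. By independence, the probability that the sender chooses
$(m,h)$ and the receiver outputs $m$ is therefore at least
\[
  \int_0^\infty e^{-\tau}\,e^{-\tau(L/\alpha(m)-1+1/\beta(m))}\,d\tau
  =\frac{\alpha(m)}{L+u}.
\]
Summing over $h$ gives $\alpha(m)\big(1-\frac{u}{L+u}\big)$. It remains to
check that $\frac{u}{L+u}\leq\frac1\ell\log(1+u)$. For $u\geq L$ the right
side is at least $1$. For $u\leq L$, concavity gives
$\log(1+u)\geq\frac uL\log(1+L)\geq\frac{u\ell}{L}$.
\end{proof}

The second lemma turns any joint distribution of inputs, messages and a
correct output into a protocol. In its statement $c$ is the information
cost of the distribution, and $\delta$ measures how far it is from the
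distribution of a protocol run on $\mu$.

\begin{lemma}\label{lem:simulation}
Let $\mu$ be a distribution on $\X\times\Y$. Let $A$, $B$ and
$N=N_1\cdots N_{t+1}$ be jointly distributed random variables, and let $g$
be a function, such that $\mu(A,B)>0$ and $(A,B,g(N_{t+1}))\in f$ always
hold. Define, with $s$ ranging over $[t+1]$,
\begin{align*}
  \delta&\defeq\relent{AB}{\mu}+\cmi{B}{N}{A}
    +\sum_{s\text{ even}}\big(\cent{N_s}{BN_{<s}}-\cent{N_s}{AN_{<s}}\big),\\
  c&\defeq\cmi{A}{N_{\leq t}}{B}+\cmi{B}{N_{\leq t}}{A}.
\end{align*}
Then for every integer $\ell\geq1$ there is a public-coin $t$-message
protocol for $f$, with $\ell$ bits in each message, whose error under $\mu$
is at most $2\delta+2(c+t)/\ell$.
\end{lemma}
\begin{proof}
Let $q$ be the distribution of $ABN$. Conditional distributions given
events of probability zero are fixed arbitrarily. For $w=(a,b,n)$ and
$s\in[t+1]$, the sender and the receiver of $n_s$ assign to it the
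probabilities
\[
  (\alpha_s,\beta_s)\defeq
  \begin{cases}
    \big(q(n_s|a,n_{<s}),\;q(n_s|b,n_{<s})\big)&\text{if $s$ is odd,}\\
    \big(q(n_s|b,n_{<s}),\;q(n_s|a,n_{<s})\big)&\text{if $s$ is even.}
  \end{cases}
\]
The formula $\pi(w)\defeq\mu(a,b)\prod_{s=1}^{t+1}\alpha_s$ defines a
probability distribution. On the support of $q$ we have
$q(n|a)=\prod_{s\text{ odd}}\alpha_s\prod_{s\text{ even}}\beta_s$, and so
\begin{equation}\label{eqn:delta}
  \relent{q}{\pi}
  =\E_q\log\left(\frac{q(a,b)}{\mu(a,b)}\cdot\frac{q(n|a,b)}{q(n|a)}
     \cdot\prod_{s\text{ even}}\frac{\beta_s}{\alpha_s}\right)=\delta.
\end{equation}

In the protocol, each player keeps a private copy of $n_1,n_2,\ldots$. In
step $s\in[t]$, each player computes the distribution of $N_s$ under $q$
given his or her own input and own copy of $n_{<s}$. They run the protocol
of Lemma~\ref{lem:message} on these two distributions with fresh coins,
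with Alice sending if $s$ is odd and Bob otherwise. Each records his or her
result as $n_s$. At the end, the receiver of the last message samples
$n_{t+1}$ from his or her conditional distribution, without communication,
and outputs $g(n_{t+1})$.

Set $\varphi(w)\defeq1$ outside the support of $q$, and on the support set
\[
  \varphi(w)\defeq\min\Big\{1,\;\frac1\ell\sum_{s=1}^t
    \log\Big(1+\frac{\alpha_s}{\beta_s}\Big)\Big\}.
\]
Run the protocol on inputs drawn from $\mu$. For $w=(a,b,n)$, consider the
event that the inputs are $(a,b)$, both players record $n_{\leq t}$, and
the final sample is $n_{t+1}$. Its probability is at least
$\pi(w)(1-\varphi(w))$. This is trivial if $\varphi(w)=1$. Otherwise it
follows from Lemma~\ref{lem:message} and the inequality
$\prod_s(1-\theta_s)\geq1-\sum_s\theta_s$ for $\theta_s\in[0,1]$. These
events are disjoint, and the output is correct when $w$ is in the support
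of $q$. By Fact~\ref{fact:change} and Eq.~\eqref{eqn:delta}, the error is
thus at most
\[ \E_\pi\varphi\leq2\delta+2\,\E_q\varphi. \]

To bound the last term, let $\gamma_s\defeq q(n_s|a,b,n_{<s})$. Since
$\alpha_s$ and $\beta_s$ each sum to $1$ over $n_s$, we have
$\E_q[(\alpha_s+\beta_s)/\gamma_s]\leq2$. By Jensen's inequality,
\[
  \E_q\log\Big(1+\frac{\alpha_s}{\beta_s}\Big)
  =\E_q\log\frac{\gamma_s}{\beta_s}+\E_q\log\frac{\alpha_s+\beta_s}{\gamma_s}
  \leq\E_q\log\frac{\gamma_s}{\beta_s}+1.
\]
Here $\E_q\log(\gamma_s/\beta_s)$ equals $\cmi{A}{N_s}{BN_{<s}}$ for odd
$s$ and $\cmi{B}{N_s}{AN_{<s}}$ for even $s$. By the chain rule, the sum of
these terms over $s\in[t]$ is at most $c$. Hence
$\E_q\varphi\leq(c+t)/\ell$.
\end{proof}

The third lemma divides information among the $k$ coordinates.

\begin{lemma}\label{lem:split}
Let $X=X_1\cdots X_k$, $Y=Y_1\cdots Y_k$ and $T$ be jointly distributed
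random variables, with $\Delta\defeq\relent{XY}{\mu^k}$ finite. Let
$R_j\defeq X_{<j}Y_{>j}$. Then
\begin{align}
  \sum_{j=1}^k\big(\relent{X_jY_j}{\mu}+\cmi{Y_j}{R_jT}{X_j}\big)
    &\leq\Delta+\cmi{Y}{T}{X},\label{eqn:splitY}\\
  \sum_{j=1}^k\big(\relent{X_jY_j}{\mu}+\cmi{X_j}{R_jT}{Y_j}\big)
    &\leq\Delta+\cmi{X}{T}{Y}.\label{eqn:splitX}
\end{align}
\end{lemma}
\begin{proof}
By the definitions, the $j$-th term in Eq.~\eqref{eqn:splitY} equals
\[
  \E\log\frac{1}{\mu(X_j,Y_j)}-\Ent(X_j)-\cent{Y_j}{X_{\leq j}Y_{>j}T}.
\]
The expectations add up to $\E\log(1/\mu^k(X,Y))=\Delta+\Ent(XY)$. By
Fact~\ref{fact:basic}, we have $\sum_j\Ent(X_j)\geq\Ent(X)$ and
\[
  \sum_j\cent{Y_j}{X_{\leq j}Y_{>j}T}\geq\sum_j\cent{Y_j}{XY_{>j}T}
  =\cent{Y}{XT}.
\]
So the sum is at most
$\Delta+\Ent(XY)-\Ent(X)-\cent{Y}{XT}=\Delta+\cmi{Y}{T}{X}$. For
Eq.~\eqref{eqn:splitX}, exchange the roles of $X$ and $Y$ and reverse the
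order of the coordinates.
\end{proof}

We now recall the theorem and deduce it from the lemmas.

\begin{maintheorem}
For every complete relation $f\subseteq\X\times\Y\times\Z$ on finite sets,
every $\ve\in(0,1)$ and all integers $k,t\geq1$,
\[
  \Rpub{1-2^{-\ve k/4}}(f^k) \;\geq\; \frac{\ve k}{8t}
  \left(\Rpub{\ve}(f)-\frac{7t^2}{\ve}\right).
\]
\end{maintheorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a distribution $\mu$ on $\X\times\Y$ and let
$C\defeq\Ddist{\mu^k}{1-2^{-\ve k/4}}(f^k)$. By Lemma~\ref{lem:yao},
applied to $f$ and to $f^k$, it is enough to show that
\begin{equation}\label{eqn:goal}
  \Ddist{\mu}{\ve}(f)\leq\frac{t}{\ve}\Big(7t+\frac{8C}{k}\Big).
\end{equation}
Let $\Q$ be a deterministic $t$-message protocol for $f^k$ with
communication $C$ and success probability $p\geq2^{-\ve k/4}$ under
$\mu^k$. Let $XY$ be distributed according to $\mu^k$ \emph{conditioned on
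the success of $\Q$}. Then
\[ \Delta\defeq\relent{XY}{\mu^k}=\log(1/p)\leq\ve k/4. \]
Let $M_1,\ldots,M_t$ be the messages of $\Q$ on input $XY$, let
$M_{t+1}\in\Z^k$ be its output, and put $M\defeq M_1\cdots M_{t+1}$. For
each $j\in[k]$, let $R_j\defeq X_{<j}Y_{>j}$ and apply
Lemma~\ref{lem:simulation} to
\[
  A=X_j,\qquad B=Y_j,\qquad N_1=R_jM_1,\qquad N_s=M_s\quad(2\leq s\leq t+1),
\]
with $g$ the projection onto the $j$-th coordinate. The hypothesis holds
because $\Q$ is always correct on $XY$. Let $\delta_j$ and $c_j$ be the
resulting values of $\delta$ and $c$. By Claim~\ref{claim:sums} below, the
average error of the $k$ protocols is at most
\[
  \frac{2\Delta}{k}+\frac2\ell\Big(\frac{2(C+\Delta)}{k}+t\Big)
  \;\leq\;\frac\ve2+\frac{3t+4C/k}{\ell},
\]
where we used $4\Delta/k\leq\ve\leq t$. Choose
$\ell\defeq\lceil(6t+8C/k)/\ve\rceil\leq(7t+8C/k)/\ve$. Then one of these
protocols errs with probability at most $\ve$ under $\mu$. It communicates
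$t\ell$ bits, and fixing its coins gives Eq.~\eqref{eqn:goal}.
\end{proof}

\begin{claim}\label{claim:sums}
$\sum_{j=1}^kc_j\leq2(C+\Delta)$ and $\sum_{j=1}^k\delta_j\leq\Delta$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:sums}]
Add Eq.~\eqref{eqn:splitY} and Eq.~\eqref{eqn:splitX} with $T=M_{\leq t}$,
and drop the relative entropies on the left. Since $M_{\leq t}$ takes at
most $2^C$ values, this gives the first bound.

For the second, let $V_j\defeq X_{\leq j}Y_{>j}$ for $0\leq j\leq k$. Then
$X_jR_j$ is $V_j$ and $Y_jR_j$ is $V_{j-1}$, so
\[
  \delta_j=\relent{X_jY_j}{\mu}+\cmi{Y_j}{R_jM}{X_j}
  +\sum_{s\text{ even}}
   \big(\cent{M_s}{V_{j-1}M_{<s}}-\cent{M_s}{V_jM_{<s}}\big).
\]
Sum over $j$. The first two terms are bounded by Eq.~\eqref{eqn:splitY}
with $T=M$. The others telescope, with $V_0=Y$ and $V_k=X$. We get
\[
  \sum_{j=1}^k\delta_j\leq\Delta+\cmi{Y}{M}{X}
  +\sum_{s\text{ even}}\big(\cent{M_s}{YM_{<s}}-\cent{M_s}{XM_{<s}}\big).
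\]
As $\Q$ is deterministic, $\cent{M_s}{YM_{<s}}=0$ for even $s$ and
$\cent{M_s}{XM_{<s}}=0$ for odd $s$. This includes $s=t+1$, because the
output is produced by the receiver of $M_t$. The last sum therefore equals
\[
  -\sum_{s=1}^{t+1}\cent{M_s}{XM_{<s}}=-\cent{M}{X}\leq-\cmi{Y}{M}{X},
\]
and the second bound follows.
\end{proof}

\subsection*{Open problems}

It was asked in~\cite{JPY12} whether the dependence on $t$ in
Eq.~\eqref{eqn:jpy} can be improved. Theorem~\ref{thm:main} removes it from
the success probability. Our proof leaves two questions about the
communication.
\begin{enumerate}
\item Is the factor $1/t$ necessary when both sides have exactly $t$
messages? It arises here because each message is made long enough to carry
the information of all of them. It can be avoided at the price of a
constant factor in the number of rounds~\cite{BRWY13a}.
\item Can the additive term $7t^2/\ve$ be made linear in $t$?
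\end{enumerate}

\end{document}
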